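# A short proof of the tiling equivalences for Pisot beta numeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minervino and Steiner proved that five families of tiles attached to a Pisot number are multiple tilings of the same degree. They also proved that this degree is one exactly when the weak finiteness property, a spectral condition, or a periodic tiling condition holds. We give a short proof of the whole theorem, for units and non-units alike. All five covering functions come from one function on a compact group, and multiplication by β cannot increase this function. The Riemann–Lebesgue lemma then forces it to equal its minimum almost everywhere on every Euclidean slice.

## 1. Statement and background

Let $\beta$ be a Pisot number, $\Lambda=\mathbb Z[\beta^{-1}]\supseteq\mathbb Z[\beta]$, and $Tx=\beta x-\lfloor\beta x\rfloor$ on $[0,1)$. Put
$$\mathbb K=\mathbb R\times\mathbb K',\qquad \mathbb K'=E\times\mathbb K_f .$$
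Here $\mathbb R$ is the completion of $\mathbb Q(\beta)$ for the identity embedding, $E$ is the product of the other Archimedean completions, and $\mathbb K_f$ is the product of the completions at the primes dividing $\beta$. We regard these factors as subgroups of $\mathbb K$. Multiplication by $\beta$ contracts $\mathbb K'$. By the product formula, it multiplies the Haar measure $\mu'$ of $\mathbb K'$ by $1/\beta$.

Write $x'$ and $x_f$ for the images of $x\in\mathbb Q(\beta)$ in $\mathbb K'$ and $\mathbb K_f$, and put $\delta(x)=(x,x')$. Let $H$ be the closure of the image of $\mathbb Z[\beta]$ in $\mathbb K_f$. Put $Z'=E\times H$ and $Z=\mathbb R\times Z'$.

The set $\widehat V=\{T^k(1^-):k\ge0\}$ is finite, since it consists of integers of $\mathbb Q(\beta)$ with bounded conjugates. It cuts $[0,1)$ into intervals $I_v=[v,\widehat v)$, indexed by $v\in V=(\widehat V\cup\{0\})\setminus\{1\}$. Let $L$ be the group generated by $\widehat V-\widehat V$.

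With limits in the Hausdorff metric, and $\pi_E$ the projection to $E$, define
$$\mathcal R(x)=\lim_k\,(\beta^kT^{-k}x)',\qquad
\mathcal S(x)=\lim_k\,\pi_E\big(\beta^k(T^{-k}x\cap\mathbb Z[\beta])\big)',$$
$$X=\bigcup_{v\in V}I_v\times\big(v'-\mathcal R(v)\big).$$
We consider the following indexed families.

| Family | Tiles | Index set | Space |
|---|---|---|---|
| $\mathcal C_{\rm ext}$ | $\delta(x)+\overline X$ | $\Lambda$ | $\mathbb K$ |
| $\tilde{\mathcal C}_{\rm ext}$ | $\delta(x)+\overline X$ | $\mathbb Z[\beta]$ | $Z$ |
| $\mathcal C_{\rm aper}$ | $\mathcal R(x)$ | $\Lambda\cap[0,1)$ | $\mathbb K'$ |
| $\tilde{\mathcal C}_{\rm aper}$ | $\mathcal R(x)$ | $\mathbb Z[\beta]\cap[0,1)$ | $Z'$ |
| $\mathcal C_{\rm int}$ | $\mathcal S(x)$ | $\mathbb Z[\beta]\cap[0,1)$ | $E$ |
| $\mathcal C_{\rm per}$ | $x'+\mathcal R(0)$ | $L$ | $Z'$ |

The *covering function* of a family counts the tiles containing a point. The family is a *multiple tiling of degree* $m\ge1$ if this function is bounded and equals $m$ almost everywhere. It is a *tiling* if $m=1$. A point is *exclusive* if it lies in exactly one tile.

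Let $P$ be the set of periodic points of $T$ in $\mathbb Z[\beta]$. The *weak finiteness property* is
$$\forall x\in P\ \ \exists y\in[0,1-x),\ n\in\mathbb N:\quad T^n(x+y)=T^ny=0.\tag{W}$$

The nodes of the *boundary graph* are the triples $[v,d,w]\in V\times\mathbb Z[\beta]\times V$ with
$$d\ne0,\qquad d'\in\mathcal R(v)-\mathcal R(w)+(w-v)',\qquad w-\widehat v<d<\widehat w-v.$$
There is one edge $[v,d,w]\to[v_1,d_1,w_1]$ for each pair of digits $a,b\in\{0,\dots,\lceil\beta\rceil-1\}$ such that $d_1=(d+b-a)/\beta$, $(v+a)/\beta\in I_{v_1}$ and $(w+b)/\beta\in I_{w_1}$.

**Theorem** (Minervino–Steiner [MS, Theorem 4]). *The first five families are multiple tilings of the same degree $m$. The following are equivalent.*

1. *All five are tilings.*
2. *One of the five is a tiling.*
3. *One of the five has an exclusive point.*
4. *Property (W) holds.*
5. *The boundary graph has spectral radius less than $\beta$.*

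*Suppose also that $\operatorname{rank}L=\deg\beta-1$, which is called condition (QM). Then $\mathcal C_{\rm per}$ is a multiple tiling of degree $m$, so these statements are equivalent to:*

6. *$\mathcal C_{\rm per}$ is a tiling.*

The assertion that $\mathcal C_{\rm per}$ has degree $m$ is only remarked on, without proof, in [MS, §8.4].

### Previous work

Ito and Rao [IR] proved equivalences of this kind for irreducible unimodular substitutions. For Pisot units, the link with (W) is due to Akiyama [A]; see also Kalle and Steiner [KS]. The tiles $\mathcal S(x)$ were introduced in [BSSST].

Barge [B] later proved that every Pisot number satisfies (W), using the structure theory of substitution tiling spaces. Together with the theorem, this shows that $m=1$ always. We neither use nor reprove his result.

The only proof of the full theorem that I know is in [MS, §§5–8]. It proceeds as follows.

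- It characterises the periodic points of $T$, and deduces that the tiles cover and that the $\mathcal R(x)$ have interior.
- It shows that $\partial\mathcal R(x)$ is null, using almost everywhere invertibility of the natural extension.
- It shows that $\partial\mathcal S(x)$ is null, by counting lattice points in residue classes and paths that avoid a given word.
- It obtains multiple tilings by two quasi-periodicity arguments, and then compares their degrees.
- It treats (W) by constructing an exclusive point recursively, and $\mathcal C_{\rm per}$ through the $\beta$-substitution.

### What is new

The proof below needs none of these steps. The first four are replaced by one argument, Proposition 4, which treats all five families at once. Null boundaries become a corollary. The criterion (W) follows from the minimality of $m$, and the degree of $\mathcal C_{\rm per}$ from matching endpoints of intervals.

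Besides basic algebra and measure theory, we use the Riemann–Lebesgue lemma and two textbook facts.

- **Approximation** [C]. Let $S$ be a finite set of places of a number field that contains the Archimedean ones. The ring of $S$-integers is discrete and cocompact in the product of the completions at $S$. It is dense in the product over any proper subset of $S$.
- **Weyl's criterion.** Probability measures on a compact abelian group converge weakly to Haar measure if their integrals against each nontrivial character tend to $0$.

Several ingredients are borrowed, and are proved here in full. Section 2 is standard and follows [MS]. Viewing $X$ as a bounded-to-one cover of a compact group, with $P$ as the fibre over $0$, comes from arithmetic coding [Sch, Si]. Defining a degree as a minimal fibre size imitates the theory of finite-to-one codes [LM, §9.1]. The device for shrinking the number in (W) is from [ARS, MS], and Section 5 is a version of the usual boundary graph count [ST].

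## 2. Unwinding the definitions

If $\beta$ is an integer, then $E$, $V$, $L$ and $P$ all equal $\{0\}$. Moreover $\mathcal R(x)=x'+H$, $X=[0,1)\times H$, and $\Lambda\cap[0,1)$ is a set of representatives for $\mathbb K_f/H$. So all six families are tilings, (W) holds, and the boundary graph is empty. **From now on $\deg\beta\ge2$.** Put $\Gamma=\delta(\Lambda)$, so that $\beta\Gamma=\Gamma$.

**Lemma 1.**

(a) *$\Gamma$ is discrete and cocompact in $\mathbb K$. Both $\mathbb R+\Gamma$ and $E+\Gamma$ are dense in $\mathbb K$.*

(b) *$H$ is open in $\mathbb K_f$. If $x\in\Lambda$ and $x_f\in H$, then $x\in\mathbb Z[\beta]$.*

*Proof.* Let $\mathcal O$ be the ring of integers of $\mathbb Q(\beta)$ and $q=[\mathcal O:\mathbb Z[\beta]]$. Then $q\,\mathcal O[\beta^{-1}]\subseteq\Lambda\subseteq\mathcal O[\beta^{-1}]$, so (a) follows from approximation.

The group $\Lambda\cap\mathcal O$ is finitely generated, so it lies in $\beta^{-k}\mathbb Z[\beta]$ for some $k$. Let $J$ be the open subgroup $\beta^k\prod_{\mathfrak p\mid\beta}\mathcal O_{\mathfrak p}$ of $\mathbb K_f$. Every $x\in\Lambda$ with $x_f\in J$ then lies in $\mathbb Z[\beta]$. Since $\Lambda$ is dense in $\mathbb K_f$, this gives $J\subseteq H$. Since $H\subseteq\mathbb Z[\beta]_f+J$, it also gives the last assertion. ∎

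We will often use that the translates of a fixed compact set contain a bounded number of points of $\Gamma$.

The intervals $I_v$ have the Markov property:
$$\text{for each integer }a\ge0,\quad (I_v+a)/\beta\ \text{ lies in a single }I_w\text{ or in }[1,\infty).\tag{1}$$
Otherwise some $u\in\widehat V$ would satisfy $v<\beta u-a<\widehat v$. Then $\beta u-a=T(u^-)$ would be a point of $\widehat V$ strictly between $v$ and $\widehat v$.

A *backward orbit* of $x\in[0,1)$ is a sequence $x_0=x$, $x_{k+1}=(x_k+a_k)/\beta<1$, with integer digits $a_k\ge0$. Let $D(x)\subseteq Z'$ be the set of sums $\sum_{k\ge0}(a_k\beta^k)'$ over all backward orbits of $x$.

The set of possible digit sequences is compact, contains the zero sequence, and shrinks as $x$ grows. By (1), it is constant on each $I_v$. Hence $D(x)$ is compact, contains $0$, decreases with $x$, and is constant on each $I_v$.

We have $\beta^kx_k=x+\sum_{j<k}a_j\beta^j$. Every finite backward orbit can be continued, and the tails of the series tend to $0$ uniformly. So $\mathcal R(x)$ is the set of limits of $(\beta^kx_k)'$ along backward orbits, and
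$$\mathcal R(x)=x'+D(x),\qquad X=\{(x,-z):0\le x<1,\ z\in D(x)\}.\tag{2}$$
Splitting off the first digit gives
$$D(x)=\bigcup_{Ty=x}\big(\lfloor\beta y\rfloor'+\beta D(y)\big),\qquad \mathcal R(x)=\bigcup_{Ty=x}\beta\,\mathcal R(y).\tag{3}$$
By (2) and Lemma 1(b), for $x\in\Lambda$,
$$\mathcal R(x)\text{ meets }Z',\text{ or }\delta(x)+\overline X\text{ meets }Z,\quad\text{only if }x\in\mathbb Z[\beta].\tag{4}$$

Finally, for $x\in\mathbb Z[\beta]\cap[0,1)$,
$$\mathcal S(x)=\mathcal R(x)\cap E.\tag{5}$$
To see this, let $r\le\beta$ be the absolute value of the norm of $\beta$. The digits $0,\dots,r-1$ represent $\mathbb Z[\beta]/\beta\mathbb Z[\beta]$, so every finite backward orbit in $\mathbb Z[\beta]$ can be continued in $\mathbb Z[\beta]$. Thus $\mathcal S(x)$ consists of the $E$-components of the limits $z=\lim(\beta^kx_k)'$ with all $x_k\in\mathbb Z[\beta]$. Such limits have $\mathbb K_f$-component $0$. Conversely, if the limit $z$ along a backward orbit lies in $E$, then $\beta^{-k}z\in\mathcal R(x_k)\cap Z'$. So every $x_k$ lies in $\mathbb Z[\beta]$, by (4).

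## 3. One covering function

For $p\in\mathbb K$, let $F(p)\subseteq[0,1)$ be the set of first coordinates of the points of $X\cap(p+\Gamma)$. Distinct points of $p+\Gamma$ have distinct first coordinates, so
$$N(p):=\#F(p)=\#\{x\in\Lambda:p\in\delta(x)+X\}.$$
The function $N$ is bounded, Borel and $\Gamma$-periodic. By (2),
$$F(0,-z)=\{x\in\Lambda\cap[0,1):z\in\mathcal R(x)\}\qquad(z\in\mathbb K').\tag{6}$$

**Lemma 2.** *Let $p\in\mathbb K$.*

(a) *$F(\beta p)=T(F(p))$. In particular $N(\beta p)\le N(p)$.*

(b) *For all sufficiently small $t\ge0$ and $z\in\mathbb K'$, we have $F(p+(t,z))\subseteq F(p)+t$, with equality if $z=0$.*

*Proof.* (a) By (2) and (3), the map $(y,z)\mapsto\beta(y,z)-\delta(\lfloor\beta y\rfloor)$ sends $X$ onto $X$. Modulo $\Gamma$ it is multiplication by $\beta$, which is a bijection of $\mathbb K/\Gamma$. So it sends $X\cap(p+\Gamma)$ onto $X\cap(\beta p+\Gamma)$. It acts as $T$ on first coordinates.

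(b) Only the finitely many $q\in p+\Gamma$ near $\overline X$ matter. The set $X$ is a finite union of products of an interval $[v,\widehat v)$ with a compact set. So, for small $t\ge0$ and $z$, if $q\notin X$ then $q+(t,z)\notin X$, and if $q\in X$ then $q+(t,0)\in X$. ∎

Define
$$m=\min_{\mathbb K}N,\qquad U=\text{the interior of }\{N=m\}.$$
Lemma 2(b), applied at a point where $N=m$, shows that $U$ is nonempty.

**Lemma 3.** *Let $(M,\alpha)$ be $(\mathbb R,\beta)$ or $(E,\beta^{-1})$. If $p\in\mathbb K$ and $A\subseteq M$ has positive Lebesgue measure, then $\alpha^n(p+A)$ meets $U$ for all large $n$.*

*Proof.* We may assume that $A$ has finite measure. Let $\nu_n$ be the image in $\mathbb K/\Gamma$ of normalised Lebesgue measure on $A$ under $u\mapsto\alpha^n(p+u)$.

Let $\chi$ be a nontrivial character of $\mathbb K/\Gamma$. It is nontrivial on $M$, because $M+\Gamma$ is dense. So $\chi(\alpha^nu)=e^{i\langle\xi_n,u\rangle}$ for $u\in M$, with $\xi_0\ne0$. Since $\alpha$ multiplies each real or complex coordinate of $M$ by a number of modulus greater than $1$, we have $|\xi_n|\to\infty$. By the Riemann–Lebesgue lemma,
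$$\Big|\int\chi\,d\nu_n\Big|=\frac1{|A|}\Big|\int_Ae^{i\langle\xi_n,u\rangle}\,du\Big|\longrightarrow0.$$
Hence $\nu_n$ converges to Haar measure, and eventually gives positive mass to the nonempty open set $U/\Gamma$. ∎

**Proposition 4.** *We have $m\ge1$. For every $p\in\mathbb K$, we have $N(p+u)=m$ for almost every $u\in E$.*

*Proof.* By Lemma 3, $(\beta^nt,0)\in U$ for some $t\in[0,1)$ and $n\ge0$. Since $t\in F(t,0)$, we have $T^nt\in F(\beta^nt,0)$. So $m\ge1$.

Let $A=\{u\in E:N(p+u)>m\}$. By Lemma 2(a), $N>m$ on $\beta^{-n}(p+A)$ for all $n\ge0$. These sets miss $U$, so $A$ is null by Lemma 3. ∎

**Proof of the multiple tiling assertion and of 1 ⇔ 2 ⇔ 3.** By Proposition 4 and Fubini's theorem, $N=m$ almost everywhere on each of $\mathbb K$, $Z$, $\mathbb K'$, $Z'$ and $E$, each with its own Haar measure.

By (4), (5) and (6), the covering functions of $\mathcal C_{\rm aper}$, $\tilde{\mathcal C}_{\rm aper}$ and $\mathcal C_{\rm int}$ are the restrictions of $z\mapsto N(0,-z)$ to $\mathbb K'$, $Z'$ and $E$.

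The covering function of $\mathcal C_{\rm ext}$ is bounded and at least $N$. It equals $N$ almost everywhere, because $\overline X\setminus X\subseteq\widehat V\times\mathbb K'$. By (4), its restriction to $Z$ is the covering function of $\tilde{\mathcal C}_{\rm ext}$.

So all five covering functions are bounded, at least $m$ everywhere, and equal to $m$ almost everywhere. The five families are therefore multiple tilings of degree $m$, and each of statements 1, 2 and 3 is equivalent to $m=1$. ∎

The following corollary is not needed below. It recovers [MS, Theorems 1(ii) and 3(ii)], the second of which was conjectured in [BSSST].

**Corollary 5.** *The boundaries of $\mathcal R(x)$ in $\mathbb K'$ and of $\mathcal S(x)$ in $E$ are null.*

*Proof.* Let $z$ be a boundary point, and take $w$ outside the tile and close to $z$. By Lemma 2(b), (5) and (6), $F(0,-w)\subsetneq F(0,-z)$. Hence $N(0,-z)>m$. ∎

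## 4. Property (W) holds if and only if m = 1

First we show that $F(0)=P$. The finite set $F(0)\subseteq\Lambda$ satisfies $T(F(0))=F(0)$, so its points are periodic. A periodic $x\in\Lambda$ lies in $\mathbb Z[\beta]$, since $x=T^kx\in\beta^kx+\mathbb Z[\beta]$ for arbitrarily large $k$. Conversely, each $x\in P$ has a periodic backward orbit, along which $(\beta^kx_k)'\to0$. So $0\in\mathcal R(x)$, and $x\in F(0)$ by (6).

By Lemma 2(b), there is $\varepsilon\in(0,1)$ such that $F(y,0)=P+y$ for $0<y<\varepsilon$. By Lemma 3, the open set of $y\in(0,\varepsilon)$ with $(\beta^ny,0)\in U$ for some $n\ge0$ is nonempty. Numbers with a finite greedy expansion are dense, so we may fix one such number $y$ in this set. Put
$$p_n=(\beta^ny,0),\qquad Q_n=F(p_n)=T^n(P+y).$$
For all large $n$,
$$\#Q_n=m,\qquad 0=T^ny\in Q_n,\qquad Q_n\subseteq P.\tag{7}$$
The first assertion follows from Lemma 2(a), and the second from $0\in P$. The third follows from Lemma 2(b) at $p=0$, because $y\in\Lambda$ gives $p_n\equiv(0,-(\beta^ny)')$ modulo $\Gamma$, and $(\beta^ny)'\to0$.

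If $m=1$, then $T^n(P+y)=\{0\}$ and $P+y\subseteq[0,1)$. So (W) holds.

Now suppose that (W) holds and $m>1$. Take $n$ so large that (7) holds from $n$ on. Then $Q_n$ contains a nonzero periodic point $x$. After increasing $n$, we may assume that $x$ is the largest point of its orbit. By (W), there are $\eta\in[0,1-x)$ and $l$ with $T^l(x+\eta)=T^l\eta$.

Let $k$ be a multiple of the period of $x$, and put $s=\beta^{-k}\eta$. For $0\le j\le k$ we have $T^jx+\beta^js\le x+\eta<1$. By induction on $j$,
$$T^j(x+s)=T^jx+\beta^js,\qquad T^js=\beta^js.$$
Thus $T^{k+l}(x+s)=T^{k+l}s$. For large $k$, the points $x+s$ and $s$ both belong to the $m$-element set $F(p_n+(s,0))=Q_n+s$. Lemma 2(a) now gives
$$N\big(\beta^{k+l}(p_n+(s,0))\big)<m,$$
contradicting the definition of $m$. ∎

## 5. The spectral radius is less than β if and only if m = 1

The boundary graph is finite, since each node $[v,d,w]$ has $\delta(d)$ in the compact set $[-1,1]\times(D(0)-D(0))$.

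Call a pair $(x,y)$ of distinct points of $\Lambda\cap[0,1)$ *touching* if $\mathcal R(x)\cap\mathcal R(y)\neq\emptyset$. The *type* of a pair is $[v,y-x,w]$, where $x\in I_v$ and $y\in I_w$.

By (2), the two tiles meet exactly when $(y-x)'\in D(v)-D(w)$. This forces $y-x\in\mathbb Z[\beta]$, by Lemma 1(b). So a pair is touching exactly when its type is a node. Every node $[v,d,w]$ is a type: take $x=\max(v,w-d)$ and $y=x+d$.

Fix a touching pair $(x,y)$ and put $C=\mathcal R(x)\cap\mathcal R(y)$. By (1), the edges leaving its type correspond bijectively to the touching pairs in $T^{-1}x\times T^{-1}y$. By induction and (3), the paths of length $k$ from its type correspond to the touching pairs $(x_k,y_k)\in T^{-k}x\times T^{-k}y$. Let $n_k$ be their number. By (3),
$$\beta^{-k}C=\bigcup_{(x_k,y_k)}\mathcal R(x_k)\cap\mathcal R(y_k),\qquad\text{so}\qquad \mu'(C)\le n_k\beta^{-k}\mu'(D(0)).\tag{8}$$

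For a reverse bound, fix a compact neighbourhood $W$ of $0$ in $\mathbb K'$. Choose a point $z$ in each of these $n_k$ intersections. The sets $z+W$ lie in $\beta^{-k}C+W$. If $u\in z+W$, then $\delta(x_k)$ and $\delta(y_k)$ lie in $[0,1]\times(u-W-D(0))$, a translate of a fixed compact set. So each $u$ lies in at most $c$ of the sets $z+W$, with $c$ independent of $u$ and $k$. Therefore
$$n_k\beta^{-k}\mu'(W)\le c\,\mu'(C+\beta^kW).\tag{9}$$
The right side tends to $c\,\mu'(C)$, because $C$ is compact.

By (8) and (9), $C$ is null if and only if $n_k\beta^{-k}\to0$. Now $m=1$ exactly when $C$ is null for every touching pair. The numbers $n_k$ are the row sums of $B^k$, where $B$ is the adjacency matrix of the graph. So $m=1$ exactly when $(B/\beta)^k\to0$, that is, when $B$ has spectral radius less than $\beta$. ∎

## 6. Under (QM), the periodic family has degree m

The set $\widehat V$ generates the group $\mathbb Z[\beta]$, because $T^k(1^-)$ is a monic integer polynomial of degree $k$ in $\beta$. All elements of $\widehat V$ are congruent modulo $L$, so $\mathbb Z[\beta]/L$ is cyclic. By (QM) it is infinite. Hence there is a homomorphism
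$$\ell:\mathbb Z[\beta]\to\mathbb Z,\qquad \ker\ell=L,\qquad \ell=1\text{ on }\widehat V.$$

Write $\ell(x)=\operatorname{Tr}(\theta x)$ with $0\ne\theta\in\mathbb Q(\beta)$. For $x\in L$, the equation $\operatorname{Tr}(\theta x)=0$ bounds $|x|$ in terms of the other conjugates of $x$. So each compact subset of $Z'$ contains $x'$ for only finitely many $x\in L$. Applying this to $\mathcal R(0)-\mathcal R(0)$ shows that the covering function of $\mathcal C_{\rm per}$ is bounded.

Since $D$ is decreasing and constant on each $I_v$, we can rewrite (2) as
$$X=\{(t,-u):u\in\mathcal R(0),\ 0\le t<h(u)\},\qquad h(u)=\max\{\widehat v:u\in D(v)\}\in\widehat V.$$

By Section 3 and Fubini's theorem, almost every $z\in Z'$ satisfies $N(t,-z)=m$ for almost all $t\in\mathbb R$. By Lemma 2(b), this then holds for all $t$. Fix such a $z$ and put
$$Y=\{x\in\Lambda:z+x'\in\mathcal R(0)\},\qquad f(x)=x+h(z+x')\quad(x\in Y).$$
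By Lemma 1, $Y$ is contained in $\mathbb Z[\beta]$ and has finitely many points in each bounded interval. The number of tiles of $\mathcal C_{\rm per}$ containing $z$ is $\#(Y\cap L)$.

We have $(t,-z)\in\delta(x)+X$ exactly when $x\in Y$ and $x\le t<f(x)$. So the intervals $[x,f(x))$, $x\in Y$, cover every real number exactly $m$ times. At each real number, therefore, as many of these intervals end as begin. Exactly one begins at each point of $Y$, and none begins elsewhere. Hence $f$ is a permutation of $Y$.

Since $f(x)-x\ge\min\widehat V>0$, the intervals along each two-sided orbit of $f$ partition $\mathbb R$. So $f$ has exactly $m$ orbits. Since $\ell(f(x))=\ell(x)+1$, each orbit meets $L=\ker\ell$ exactly once. Thus $\#(Y\cap L)=m$.

This shows that $\mathcal C_{\rm per}$ is a multiple tiling of degree $m$, and completes the proof of the theorem. ∎
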